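\documentclass{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem*{prop*}{Proposition}
\newtheorem*{lem*}{Lemma}
\newenvironment{demo}[1]{\par\smallskip\noindent{\bf #1.}}{\par\smallskip}
\let\on=\operatorname
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\W{\mathcal W}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\varepsilon}
\def\et{\eta}
\def\la{\lambda}
\def\si{\sigma}
\def\ph{\varphi}
\def\om{\omega}
\def\La{\Lambda}
\def\Om{\Omega}
\def\x{\times}
\def\p{\partial}

\begin{document}
\title[The rate of vanishing of geodesic distance]
{The rate of vanishing of geodesic distance on spaces of submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the $L^2$ geodesic distance between two
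submanifolds of type $M$ in a Riemannian manifold vanishes. If the
second fundamental form is bounded by $K$ along the path, the least
length has order $K^{-1/2}$ for $\dim M\ge2$ and $K^{-1/2}\log K$ for
curves. For the metric with weight $1+A\|H\|^2$ the orders are $A^{1/4}$
and $A^{1/4}\log(1/A)$. For $\dim M\ge 2$ the coefficient is, up to
dimensional constants, the square root of the least swept volume.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

In \cite{MM05} Michor and Mumford proved that the $L^2$-metric $G^0$ on
$\on{Imm}(M,N)/\on{Diff}(M)$ has geodesic distance 0; the case of plane
curves is in \cite{MM06}. They also proved that for every $A>0$ the metric
$$
G^A_f(h,k)=\int_M(1+A\|H^f\|^2)\,g(h,k)\on{vol}(f^*g),
$$
where $H^f$ is the mean curvature, separates embedded submanifolds. Thus
short paths have to pass through strongly curved shapes. Here we find the
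exact order of this trade-off, in every dimension and codimension and in
every ambient manifold. Let $\on{dist}_K$ be the infimum of the
$G^0$-lengths of paths whose second fundamental forms are bounded by $K$.
For two distinct, regularly homotopic embedded submanifolds we show that,
as $K\to\infty$ and $A\to0$,
\begin{align*}
\on{dist}_K&\asymp K^{-1/2},&\on{dist}_{G^A}&\asymp A^{1/4}
 &&\text{if }\dim M\ge2,\\
\on{dist}_K&\asymp K^{-1/2}\log K,&\on{dist}_{G^A}&\asymp A^{1/4}\log(1/A)
 &&\text{if }\dim M=1.
\end{align*}
The upper bounds contain the vanishing theorem. For $\dim M\ge2$ we also
find the dependence on the two shapes, which may be arbitrary regularly
homotopic immersions. Up to constants depending only on $\dim N$, the
coefficient is the square root of the least volume swept out by a path
between them.

Work since \cite{MM05} has mostly asked for which metrics the distance
vanishes: see \cite{BBHM}, \cite{BHM}, \cite{BHeM} for immersions and
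\cite{BHP}, \cite{JM} for diffeomorphisms. The closest quantitative
results are the following. The estimates in \cite{MM05},~3.3 and 3.4,
combine to a lower bound of order $A^{1/4}$. Yezzi and Mennucci \cite{YM}
studied the $L^2$-distance of curves under a curvature bound and showed
that it does not vanish. Shah \cite{Sh} identified the least swept area
of plane curves as the distance of a conformal metric. We know of no
earlier matching upper bound, nor of the logarithm. The zigzag of
\cite{MM05} does not seem to suffice: with $k$ teeth rounded at radius
$1/K$, a rough count gives length $(1/k+k/K)^{1/2}\ge K^{-1/4}$.

The theorems are stated in section \ref{s2}, and section \ref{s3}
contains the lower bounds. Our short paths grow a tree of thin tubes,
from coarse to fine, until it fills the region to be swept, and then take
down the walls between the tubes, from fine to coarse. For curves all
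dyadic scales cost the same, which explains the logarithm; in higher
dimensions the costs are summable. Section \ref{s4} describes this in
terms of Whitehead's collapses and regular neighborhoods \cite{Wh}. The
use of self-similar branching to attain a scaling law is familiar from
Kohn and M\"uller \cite{KM}. In the last section \ref{s5} we cut a path
into local moves and perform the expensive parts of all of them at the
same time, so that their costs add in squares.

\section{Distances on spaces of submanifolds}\label{s2}

\subsection{Conventions}\label{conv}
Throughout, $M$ is a closed connected manifold of dimension $m\ge1$ and
$(N,g)$ is a Riemannian manifold without boundary of dimension $n>m$.
Elements of $B_i=\on{Imm}(M,N)/\on{Diff}(M)$ are called {\it shapes}. A
{\it path} from $F_0$ to $F_1$ is a smooth family of immersions $f(t)$,
$0\le t\le1$, whose ends represent $F_0$ and $F_1$. The normal part of
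its velocity is $f_t^\bot$. After a time dependent reparametrization of
$M$ any path is {\it horizontal}, $f_t=f_t^\bot$ (\cite{MM05},~2.5).
Paths are concatenated after reparametrizing $M$ and slowing down near
the ends.

We write $S$ for the second fundamental form, $|S|$ for the maximum of
$\|S(X,X)\|$ over unit vectors $X$, and $H=\on{Tr}S$. The letters $C,c$
denote positive constants depending only on $n$. Constants $C'$ and the
symbols $O,o$ may depend on the data which have been fixed.

\subsection{Lengths and swept volume}\label{defs}
For a path $f$ and $A\ge0$ put
\begin{align*}
L_A(f)&=\int_0^1\Bigl(\int_M(1+A\|H\|^2)\|f_t^\bot\|^2
  \on{vol}(f^*g)\Bigr)^{1/2}dt,\\
W(f)&=\int_0^1\int_M\|f_t^\bot\|\on{vol}(f^*g)\,dt .
\end{align*}
Their infima over all paths from $F_0$ to $F_1$ are
$\on{dist}_{G^A}(F_0,F_1)$ and the {\it least swept volume}
$\W=\W(F_0,F_1)$. Let $\on{dist}_K(F_0,F_1)$ be the infimum of $L_0$ over
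the paths with $|S|\le K$ everywhere. Since $\|H\|\le m|S|$,
\begin{equation}
\on{dist}_{G^A}\le\sqrt2\,\on{dist}_K\qquad\text{for }A=(mK)^{-2}.
\tag{1}\end{equation}
So it is enough to bound $\on{dist}_{G^A}$ from below and $\on{dist}_K$
from above.

We call two shapes {\it separated} if some point of $N$ is covered
exactly once by one of them and not at all by the other. Distinct
embedded shapes are separated.

\begin{thm}\label{main}
Let $m\ge2$ and let $F_0,F_1\in B_i$ be joined by a path. Then
\begin{gather*}
2\sqrt{\pi\W}\le\liminf_{A\to0}\frac{\on{dist}_{G^A}(F_0,F_1)}{A^{1/4}}
\le\limsup_{A\to0}\frac{\on{dist}_{G^A}(F_0,F_1)}{A^{1/4}}\le C\sqrt\W,\\
\sqrt{2\pi\W/m}\le\liminf_{K\to\infty}\frac{\on{dist}_K(F_0,F_1)}{K^{-1/2}}
\le\limsup_{K\to\infty}\frac{\on{dist}_K(F_0,F_1)}{K^{-1/2}}\le C\sqrt\W .
\end{gather*}
If the shapes are separated, then $\W>0$.
\end{thm}

\begin{thm}\label{curves}
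Let $m=1$ and let $F_0,F_1\in B_i$ be joined by a path. As $A\to0$ and
$K\to\infty$, the upper limits of
$$
\frac{\on{dist}_{G^A}(F_0,F_1)}{A^{1/4}\log(1/A)}\qquad\text{and}\qquad
\frac{\on{dist}_K(F_0,F_1)}{K^{-1/2}\log K}
$$
are at most $C\sqrt\W$. If the shapes are separated, then both lower
limits are positive.
\end{thm}

If $F_0\ne F_1$ are joined by a path of embeddings, the same orders hold
when only such paths are admitted, with constants depending on the pair.
The proofs are completed in \ref{end}.

\section{Lower bounds}\label{s3}

\subsection{Swept volume and the brachistochrone}\label{brach}
We refine the argument of \cite{MM05},~3.3 and 3.4. Along a path $f$ let
$v(t)$ be the volume swept up to time $t$, and let
$Y(t)=\sqrt A\on{Vol}(f(t))$. By the first variation of volume,
$$
v'=\int_M\|f_t^\bot\|\on{vol}(f^*g),\qquad
|Y'|\le\int_M\sqrt A\,\|H\|\,\|f_t^\bot\|\on{vol}(f^*g).
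$$
The Cauchy-Schwarz inequality, applied to both integrals, gives
$$
G^A_f(f_t^\bot,f_t^\bot)\ge\sqrt A\,(v'^2+Y'^2)/Y,
$$
a multiple of the metric of the brachistochrone problem. Let
$Y_*=\max Y$. The vector $(Y_*^{-1/2},(1/Y-1/Y_*)^{1/2})$ has length
$Y^{-1/2}$, and $\int_0^{Y_*}(1/y-1/Y_*)^{1/2}dy=\frac\pi2\sqrt{Y_*}$.
Hence
\begin{align*}
A^{-1/4}L_A(f)&\ge\int_0^1\Bigl(\frac{v'}{\sqrt{Y_*}}
 +\Bigl(\frac1Y-\frac1{Y_*}\Bigr)^{1/2}|Y'|\Bigr)dt\\
&\ge\frac{W(f)}{\sqrt{Y_*}}+\pi\sqrt{Y_*}-2\sqrt{Y(0)}-2\sqrt{Y(1)}.
\end{align*}
Minimizing over $Y_*$ we obtain:

\begin{prop*}
For all $m\ge1$ and $A>0$,
$$
\on{dist}_{G^A}(F_0,F_1)\ge2\sqrt{\pi\W}\,A^{1/4}
-2\bigl(\sqrt{\on{Vol}F_0}+\sqrt{\on{Vol}F_1}\bigr)A^{1/2}.
$$
\end{prop*}

\subsection{A logarithmic bound in the plane}\label{plane}
A curve which reaches a point has to pass through all scales of distance
from it. Each scale contributes to the length of the path.

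\begin{lem*}
Let $\ga:[0,1]\x S^1\to\R^2$ be smooth and $0<\ep<r$. Let $Q$ be a Borel
subset of the image of $\ga$ at distance $\ge r$ from the curves $\ga(0)$
and $\ga(1)$. Suppose that for almost all $t$ the curve $\ga(t)$ is an
immersion on $I_t=\{\theta:\on{dist}(\ga(t,\theta),Q)<r\}$, with
curvature $\kappa$ and arc length $ds$. Then
$$
|Q|^{1/2}\log\frac r\ep\le\sqrt2\int_0^1\Bigl(\int_{I_t}
\Bigl(\frac1\ep+|\kappa|\Bigr)|\ga_t^\bot|^2ds\Bigr)^{1/2}dt .
$$
\end{lem*}

\begin{demo}{Proof}
Let $D(t,x)$ be the distance from $x$ to $\ga(t)$ and
$\ell=\log\min(\max(D,\ep),r)$. The function $\ell$ is Lipschitz, and
\begin{equation}
\int_0^1|\p_t\ell(t,x)|\,dt\ge2\log(r/\ep)\qquad\text{for }x\in Q.
\tag{1}\end{equation}
Fix $t$ as in the hypothesis and consider the $x\in Q$ for which
$\p_t\ell$ exists and is not 0. For these $\ep<D<r$. Let
$\theta\in[0,2\pi)$ be the least parameter of a nearest point. Then
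$\theta\in I_t$ and $x=\ga(t,\theta)+\rho\,\nu(\theta)$, where $\nu$ is
the unit normal and $|\rho|=D$. Since $D(t',x)\le|x-\ga(t',\theta)|$ with
equality at $t'=t$, we have $|\p_t\ell|=|\ga_t^\bot(\theta)|/|\rho|$.

The pairs $(\theta,\rho)$ so obtained form a Borel set $E$ on which
$(\theta,\rho)\mapsto x$ is injective, with Jacobian $J=|1-\kappa\rho|$
relative to $ds\,d\rho$. Thus $\mu(\theta)=\int_{E_\theta}J\,d\rho$
satisfies $\int\mu\,ds\le|Q|$. On $E$ we have
$J/|\rho|\le k:=1/\ep+|\kappa|$. Splitting the integral at
$|\rho|=\rho_0$ gives
$$
\int_{E_\theta}\frac J{|\rho|}\,d\rho
\le\inf_{\rho_0>0}\Bigl(2k\rho_0+\frac\mu{\rho_0}\Bigr)=\sqrt{8k\mu}.
$$
Therefore
$$
\int_Q|\p_t\ell|\,dx\le\int_{I_t}|\ga_t^\bot|\sqrt{8k\mu}\,ds
\le\sqrt{8|Q|}\Bigl(\int_{I_t}k|\ga_t^\bot|^2ds\Bigr)^{1/2}.
$$
Integrate over $t$ and use \thetag{1}.
\qed\end{demo}

For a path of immersed plane curves take $\ep=\sqrt A$. As
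$1+\ep|\kappa|\le\frac32(1+A\kappa^2)$, we get
\begin{equation}
L_A(\ga)\ge\sqrt{|Q|/3}\;A^{1/4}\log(r/\sqrt A).
\tag{2}\end{equation}

\begin{prop}\label{sep}
If $F_0$ and $F_1$ are separated, then $\W>0$. If moreover $m=1$, then
$\on{dist}_{G^A}(F_0,F_1)\ge A^{1/4}\log(1/A)/C'$ for all small $A$.
\end{prop}

\begin{demo}{Proof}
Exchanging the shapes if necessary, we find a chart $z$ of $N$,
containing the closed unit ball, which misses $F_1$ and in which $F_0$ is
the plane $\R^m\x0$, covered once. Let $\chi(z)=\exp(-1/(1-|z|^2))$.
Define $\Phi:N\to\R^{n+1}$ by $\Phi=\chi(z)(1,z)$ for $|z|<1$ and by 0
elsewhere. This map is smooth and embeds the open unit ball. Let
$\La_0:\R^{n+1}\to\R^{m+1}$ be the projection onto the first coordinates.

Let $f$ be any horizontal path from $F_0$ to $F_1$. Then
$\La_0\Phi f(1)=0$, while $\La_0\Phi f(0)$ has winding number 1 modulo 2
around each point of the open set
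$$
\Om=\{a(1,z):z\in\R^m,\ |z|<1,\ 0<a<\chi(z)\}.
$$
So $\La_0\Phi f$ covers $\Om$, and
$|\Om|\le\on{Lip}(\Phi)^{m+1}W(f)$. This proves $\W>0$.

Now let $m=1$. Choose a closed disc $Q\subset\Om$, a number $r>0$, and a
Euclidean ball $\mathcal B$ around $\La_0$ in the space of linear maps,
such that for all $\La\in\mathcal B$ we have $\|\La\|\le2$ and $Q$ has
distance $\ge2r$ from 0 and from $\La\Phi f(0)$. These choices do not
depend on $f$. The winding numbers around $Q$ are constant on
$\mathcal B$, so each $\ga=\La\Phi f$ covers $Q$.

On the set $I_t$ of \ref{plane} we have $|\Phi f|\ge r/2$, so there $f$
stays in a fixed compact subset of the open unit ball. If $T$ is the unit
tangent of $\Phi f$ and $ds$ is the arc length of $f$, it follows that
$|dT/ds|\le C'(1+\|H\|)$ and
$$
|\ga_t|\le C'\|f_t\|,\qquad ds_\ga\le C'ds,\qquad
|\kappa_\ga|\,ds_\ga\le C'\frac{1+\|H\|}{|\La T|}\,ds .
$$
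For fixed $t$, the $\La$ which annihilate some $T(\theta)$ lie in a smooth
one-parameter family of subspaces of codimension 2, a null set. By Fubini's
theorem, lemma \ref{plane} applies for almost all $\La$. For a unit vector
$T$ and $\La$ uniform in $\mathcal B$, the point $\La T\in\R^2$ has a
density bounded independently of $T$. Hence the mean of $1/|\La T|$ is at
most $C'$. We average the lemma over $\mathcal B$ and use Jensen's
inequality. For small $\ep=\sqrt A$ this gives
$$
\log\frac r\ep\le C'\int_0^1\Bigl(\int_{S^1}
\Bigl(\frac1\ep+1+\|H\|\Bigr)\|f_t\|^2ds\Bigr)^{1/2}dt
\le C'A^{-1/4}L_A(f).\qed
$$
\end{demo}

\section{Collapsing cubical complexes}\label{s4}

\subsection{Rounds and their cost}\label{rounds}
Put $d=m+1$ and write points of $\R^d$ as $(x,y)\in\R^m\x\R$. A {\it cell}
of the $\la$-grid is a product of points $k\la$ and intervals
$[k\la,(k+1)\la]$, $k\in\Z$. Its relative interior $\si^\circ$ is an {\it
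open cell}. A {\it complex} $X$ is a union of cells of the unit grid.

A pair $(\si,\tau)$ is {\it free} if $\tau$ is the only cell of $X$ which
properly contains $\si$. Then $\si$ is a facet of $\tau$, and removing
$\si^\circ\cup\tau^\circ$ leaves a complex. A {\it round} removes $q$ free
pairs with pairwise disjoint cells $\tau$, and its {\it cost} is
$\sqrt q$. A {\it collapse} $X\searrow X'$ is a finite sequence of rounds;
their costs are added. We shall use two rules.
\begin{enumerate}
\item If $q$ translates of one collapse take place in pairwise disjoint
closed boxes, they can be run together, at $\sqrt q$ times the cost of one.
\item If some pairs of a collapse have been removed in advance, leaving a
complex, the others can be removed in the original order at no greater
cost. Indeed a free pair is free in every subcomplex containing it.
\end{enumerate}

A {\it $j$-box} is a complex which is a product of points and of $j$
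intervals whose lengths are powers of 2. Its {\it root} is the unit
$j$-cell at its {\it lowest corner}, where all coordinates are least. To
{\it hollow} a box is to collapse the box without its open root onto its
boundary. The same rounds can be used inside any complex in which no cell
outside the box meets the relative interior of the box. Put
$$
h_0=0,\quad h_1(R)=R,\quad h_2(R)=R\log2R,\quad h_j(R)=R^{j/2}\ \ (j\ge3).
$$

\begin{lem}\label{hollow}
A $j$-box with sides at most $R$, a power of 2, can be hollowed at cost at
most $Ch_j(R)$. The translates of the root along an edge of the box are
paired with their facets facing the root.
\end{lem}

\begin{demo}{Proof}
We use induction on $j$; for $j=0$ there is nothing to do. Label the unit
$j$-cells by their lowest corners $a\in\Z_{\ge0}^j$, the root being 0. The
{\it digit} $(k,i)$ of $a$ is the coefficient of $2^k$ in the binary
expansion of $a_i$. Order the digits lexicographically. If $(k,i)$ is the
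first nonzero digit of $a$, call $a-e_i$ the {\it parent} of $a$. This
defines a tree with root 0, in which the ancestors of $a$ first run
straight to $a-2^ke_i$. Pair each cell with the facet it shares with its
parent. This pair is free once the parent is gone, and the last assertion
holds.

{\it Removing the tree.} Let $T_k$ consist of the labels in $2^k\Z^j$ and
their ancestors. Then $T_k=\{0\}$ for $2^k=R$, and $T_0$ is the whole
tree. A point of $2^k\Z^j$ reaches $2^{k+1}\Z^j$ in at most $j2^k$ steps.
So $T_k\setminus T_{k+1}$ is covered by at most $(R/2^k)^j$ such chains.
Sorted by the number of steps to $T_{k+1}$, it falls into at most $j2^k$
generations of at most $(R/2^k)^j$ cells each. We remove a generation in
$2^j$ rounds, according to $a$ modulo 2. Thus, once $T_{k+1}$ is gone,
$T_k$ is removed at cost at most $C2^k(R/2^k)^{j/2}$.

{\it Removing the walls.} For a digit $(k,i)$, group the cells into {\it
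blocks} whose labels agree in this and all later digits. The blocks are
congruent boxes, and only the root of a block can have its parent outside
the block. Suppose that the interiors of all blocks are gone. For the
first digit this holds once the tree is removed.

On passing to the next digit the blocks either stay the same or merge in
pairs along $(j-1)$-boxes, the {\it walls}. The tree crosses a wall exactly
once, from the root $a$ of the upper block to $a-e_i$. So exactly the open
root is missing from the relative interior of the wall, and no remaining
cell outside the wall meets this interior. Hollowing the walls therefore
removes the interiors of the merged blocks. There are at most $(R/2^k)^j$
walls, with sides at most $2^{k+1}$, and they fall into $2^j$ families of
disjoint translates.

After the last digit the box is hollow. By \ref{rounds}.\thetag{1} the
total cost is at most
$$
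C\sum_{1\le2^k<R}(R/2^k)^{j/2}\bigl(2^k+h_{j-1}(2^{k+1})\bigr).
$$
For $j=1$ this is at most $CR$. For $j=2$ each term is at most $CR$. For
$j\ge3$ the $k$-th term is at most $CR^{j/2}(k+1)2^{-k/2}$.
\qed\end{demo}

\subsection{The hypersurface of a complex}\label{smooth}
Fix an even smooth function $\be$ with support $[-\frac12,\frac12]$ such
that $\be(t)+\be(t-\frac12)=1$ and $\be'(t)<0$ for $0<t<\frac12$. For a
unit cell $\si$ with midpoint $b$ let $\be_\si(z)=\prod_i\be(z_i-b_i)$.
These functions form a partition of unity. Put
$$
u_X=\sum_{\si\subset X}\be_\si,\qquad\Sigma_X=\{u_X=\tfrac12\}.
$$
On a cube of the $\frac12$-grid only $2^d$ cells contribute; the $i$-th
factor of each is either a fixed interval or a fixed end point of it. Let
$p_i(z_i)$ be the weight of the interval. Then $u_X$ is the probability
that a cell lies in $X$, if its factors are independently chosen to be
intervals with probabilities $p_i$. Since $X$ contains the faces of its
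cells, $\p u_X/\p p_i\le0$. Hence:
\begin{enumerate}
\item At a given point, $\p_iu_X$ and $\p_iu_{X'}$ never have opposite
signs.
\item If $0<u_X<1$ at a point, then $\nabla u_X\ne0$ there.
\end{enumerate}
For \thetag{2}, note that there are two cells of positive probability which
differ in a single factor $i$, one in $X$ and one not. Then $0<p_i<1$, so
$p_i'\ne0$, and $\p u_X/\p p_i<0$. As there are only finitely many local
configurations, $|\nabla u_X|\ge c$ on $\{\frac14\le u_X\le\frac34\}$.

By an {\it isotopy} we mean a smooth family of regular level sets which is
constant outside a compact set. It is parametrized by following the normal
velocity.

\begin{lem*}
A collapse $X\searrow X'$ gives an isotopy from $\Sigma_X$ to $\Sigma_{X'}$
with $|S|\le C$ whose length $L_0$ is at most $C$ times the cost. The
defining function changes only within distance $\sqrt d$ of the removed
cells.
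\end{lem*}

\begin{demo}{Proof}
Consider first one pair. By symmetry assume $\si=s\x\{0\}$ and
$\tau=s\x[0,1]$. Then
$B:=u_X-u_{X'}=\be_s(x)(\be_{\{0\}}+\be_{[0,1]})(y)\ge0$. Let $\zeta$ be
smooth, equal to 0 on $(-\infty,0]$ and to 1 on $[1,\infty)$, with
$\zeta'>0$ in between. The functions
$$
u_t=u_{X'}+\zeta(y-t)B=(1-\zeta)u_{X'}+\zeta u_X,\qquad-2\le t\le1,
$$
lead from $u_X$ to $u_{X'}$. We claim that $\frac12$ is a regular value of
each. Where $B=0$ or $\zeta\in\{0,1\}$, the 1-jet of $u_t$ is that of $u_X$
or $u_{X'}$, and \thetag{2} applies. At any other point suppose
$\nabla_xu_t=0$. By \thetag{1} we get $\nabla_xu_X=\nabla_xu_{X'}=0$, hence
$\nabla\be_s=0$, so $x$ is the midpoint of $s$. On this vertical line and
for $-\frac12<y<1$ we have $u_{X'}=\be_{\{1\}}(y)$ and, the pair being
free, $u_X=1-\be_{[-1,0]}(y)$. Both are nondecreasing, so
$\p_yu_t\ge\zeta'B>0$.

For the $q$ pairs of a round the sets $\{B>0\}$ are disjoint, so we can
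make all these changes together. Again there are finitely many local
configurations, and $t$ ranges in a compact interval. So the curvature, the
normal speed and the area in a unit cube are at most $C$. The motion takes
place in at most $Cq$ unit cubes, so its length is at most $C\sqrt q$.
\qed\end{demo}

\subsection{Rescaling}\label{scale}
From now on $\ep\le\la\le1$ are powers of $\frac12$, and complexes are
formed with the $\ep$-grid. The isotopy of a collapse then has
$|S|\le C/\ep$ and length at most $C\ep^{(d+1)/2}$ times the cost. Put
$$
\om(\ep)=\ep^{(d+1)/2}h_d(1/\ep)=
\begin{cases}\sqrt\ep&\text{ for }m\ge2,\\
\sqrt\ep\,\log(2/\ep)&\text{ for }m=1.\end{cases}
$$
A {\it $\la$-pair} consists of cells $\si=s\x\{y\}$ and
$\tau=s\x[y,y+\la]$ of the $\la$-grid. Suppose that $\tau\subset X$ and
that all cells of $X$ meeting $\si^\circ\cup\tau^\circ$ lie in $\tau$. Then
we can remove $\si^\circ\cup\tau^\circ$: we remove the two roots, which
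form a free pair, then hollow $\tau$, and then hollow $\si$. From
\ref{hollow} we read off the following.
\begin{enumerate}
\item Removing $q$ disjoint translates of a $\la$-pair, or only hollowing
their cells $\tau$, takes length at most $C\sqrt{q\la^d}\,\om(\ep)$.
\item For fixed $\la$, hollowing a cell of dimension $<d$ takes length
$o(\om(\ep))$. So does the removal of $O(1/\ep)$ free pairs one by one.
\item If $\dim\tau=d$, the $\ep$-cubes along the vertical edge through the
lowest corner of $\tau$ are paired with their bottom facets.
\end{enumerate}

\section{Short paths with bounded curvature}\label{s5}

\subsection{From a graph to a staircase}\label{stair}
For $\ph\in C_c^\infty(\R^m)$ let $X(\ph)$ be the union of the $\ep$-cells
contained in $\{y\ge\ph(x)+\ep\}$. For a function $\chi$ with values in
$[0,1]$ put
$$
w_\chi=\chi\cdot(u-\tfrac12)+(1-\chi)\frac\rho\ep,\qquad u=u_{X(\ph)},
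\qquad\rho=\frac{y-\ph}{\sqrt{1+|\nabla\ph|^2}}.
$$

\begin{lem*}
Fix $\chi_0,\chi_1\in C_c^\infty(\R^m,[0,1])$ and let
$\chi=(1-t)\chi_0+t\chi_1$. For small $\ep$ the zero sets of $w_\chi$ form
an isotopy within distance $C\ep$ of the graph of $\ph$, with
$|S|\le C/\ep$ and length $O(\ep)$.
\end{lem*}

\begin{demo}{Proof}
At distance greater than $(\sqrt d+1)\ep$ from the graph,
$u-\frac12=\pm\frac12$ has the sign of $\rho$, so $w_\chi\ne0$. In the
remaining layer $|\nabla\rho|=1+O(\ep)$ and $|\rho|\le C\ep$. There
$$
\ep\nabla w_\chi=\chi\,\ep\nabla u+(1-\chi)\nabla\rho+O(\ep),\qquad
\ep^2|\nabla^2w_\chi|\le C,\qquad|\p_tw_\chi|\le C.
$$
At a zero $z$ choose a signed coordinate direction $e$ with
$\p_e\rho\ge1/(2\sqrt d)$. Near $z$ the function $y-\ph$ increases in this
direction. So if a cell near $z$ lies in $X(\ph)$, so does the cell whose
midpoint is shifted by $\ep e/2$. Thus $\p_eu\ge0$, and
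$$
\ep|\nabla w_\chi|\ge(1-\chi)/(2\sqrt d)-O(\ep).
$$
If $1-\chi$ is below a small dimensional constant, then $w_\chi=0$ forces
$|u-\frac12|\le\frac14$. In this case $\ep|\nabla u|\ge c$ and the first
term of $\ep\nabla w_\chi$ dominates. In both cases
$\ep|\nabla w_\chi|\ge c$ for small $\ep$. Hence $|S|\le C/\ep$ and the
normal speed is at most $C\ep$. The motion takes place in $O(\ep^{-m})$
cubes of side $\ep$, each of which contains area at most $C\ep^m$.
\qed\end{demo}

\begin{prop}\label{graph}
Let $\ph_0\le\ph_1$ in $C_c^\infty(\R^m)$, $v=\int(\ph_1-\ph_0)$ and
$Z_0=\on{supp}(\ph_1-\ph_0)$. Let $\et>0$, and let $\mathcal O$ be a
neighborhood of $\{x\in Z_0,\ \ph_0\le y\le\ph_1\}$. Then there is a finite
set $P\subset Z_0$ with the following property.

For each open $U\supset P$ and all small $\ep$ there is an isotopy from the
graph of $\ph_0$ to the graph of $\ph_1$, supported in $\mathcal O$ and with
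$|S|\le C/\ep$, which consists of two parts. The first has length at most
$C\sqrt v\,\om(\ep)$, and moves only points of the graph over a compact
subset of $U$. The second has length at most $\et\,\om(\ep)$.
\end{prop}

\begin{demo}{Proof}
We may assume $v>0$. Let $\de$ be a small power of $\frac12$ and let $Z$ be
the interior of the union of the $\de$-cubes of $\R^m$ which meet $Z_0$.
Then $Z_0\subset Z$. The constants in $O(\la)$, $O(\sqrt\la)$ and
$O(\sqrt\de)$ below depend only on $\ph_0$ and $\ph_1$.

{\it The collapses.} For $\ep\le\la\le\de$ and $x\in Z$ let $Y_i^\la(x)$ be
the least multiple of $\la$ which is $\ge\la+\sup_s\ph_i$, where $s$ is the
$\la$-cell with $x\in s^\circ$. For $x\notin Z$ use the same definition with
$\ep$ in place of $\la$. These functions are lower semicontinuous, increase
with $\la$ and with $i$, and all agree off $Z$. So
$X_i^\la=\{y\ge Y_i^\la(x)\}$ is a complex, and $X_i^\ep=X(\ph_i)$. There
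are collapses
\begin{equation}
X_0^\ep\searrow X_0^{2\ep}\searrow\dots\searrow X_0^\de\searrow X_1^\de,
\qquad X_1^\ep\searrow X_1^{2\ep}\searrow\dots\searrow X_1^\de .
\tag{1}\end{equation}
Indeed each step raises a function $Y$ to a function $Y'$, both constant
with values in $\la\Z$ on the open $\la$-cells $s^\circ\subset Z$. We remove
the $\la$-pairs between them in order of decreasing $\dim s$, and over each
$s$ from the bottom upwards. When a pair over $s$ is reached, the complex
over all open cells having $s$ as a proper face begins at height
$\ge Y'(s^\circ)$. So the condition in \ref{scale} holds.

The cells $s$ fall into $4^m$ families of disjoint translates, and
$Y_i^{2\la}-Y_i^\la=O(\la)$. By \ref{scale}.\thetag{1} with
$q=O(\la^{-m})$, the step $X_i^\la\searrow X_i^{2\la}$ has length
$O(\sqrt\la)\om(\ep)$. Together these steps have length
$O(\sqrt\de)\om(\ep)$.

Among the $d$-dimensional $\de$-cubes removed in
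$X_0^\de\searrow X_1^\de$, call those contained in $\{y\le\ph_1\}$ the {\it
main cubes}. They lie in $\{\ph_0+\de\le y\le\ph_1\}$, so there are at most
$v\de^{-d}$ of them. Over each $s$ only a bounded number of other cubes is
removed, and these take length $O(\sqrt\de)\om(\ep)$. The cells of dimension
$<d$ in this step take length $o(\om(\ep))$ by \ref{scale}.\thetag{2}. Thus,
apart from the hollowing of the main cubes, the collapses \thetag{1} have
length at most $\frac\et2\om(\ep)$ if we first fix $\de$ small and then take
$\ep$ small. For small $\de$ they take place in $\mathcal O$.

{\it Hollowing the main cubes first.} Let $P$ consist of the lowest corners
of those $\de$-cubes $s\subset\R^m$ which lie under a main cube. Then
$P\subset Z_0$. For each such $s$ let $e\subset s$ be the $\ep$-cube at this
corner. Drill a {\it shaft} over $e$: remove the pairs
$(e\x\{y\},e\x[y,y+\ep])$ one by one, from the bottom of $X_0^\ep$ to the
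top of the last main cube. All these pairs occur in \thetag{1}, by
\ref{scale}.\thetag{3}, since $e$ lies at the lowest corner of the
$\la$-cube containing it for every $\la\le\de$. The shafts take length
$o(\om(\ep))$ and remove the roots of all main cubes.

Now hollow the main cubes, in $2^d$ families of disjoint ones, skipping the
pairs in the shafts. By \ref{scale}.\thetag{1} this takes length at most
$C\sqrt v\,\om(\ep)$. Call the result $\tilde X$. By
\ref{rounds}.\thetag{2} we can continue with $\tilde X\searrow X_1^\de$, and
then run $X_1^\ep\searrow X_1^\de$ backwards, with total length at most
$\frac\et2\om(\ep)$.

{\it Joining to the graphs.} Choose $\chi_1\in C_c^\infty(U\cap Z)$ equal to
1 near $P$, and $\chi_2$ equal to 1 near $\bar Z$ and supported within
distance $\de$ of $Z$, both with values in $[0,1]$. Form $w_\chi$ with
$\ph_0$, but multiply $1-\chi$ by a fixed cutoff which is 1 for
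$y\le\ph_0+\de/4$ and 0 for $y\ge\ph_0+\de/2$, changing $\chi$ accordingly.
For small $\ep$ this does not affect the zero sets in \ref{stair}. The
collapse $X_0^\ep\searrow\tilde X$ changes $u$ only inside the region where
both modified cutoffs are 1, so that $w_\chi=u-\frac12$ there.

The first part of the isotopy changes $\chi$ from 0 to $\chi_1$ and then
performs $X_0^\ep\searrow\tilde X$. Points of the graph outside
$\on{supp}\chi_1$ stay at rest. The second part changes $\chi_1$ to $\chi_2$
and passes from $\tilde X$ to $X_1^\ep$, which happens where $\chi_2=1$. As
$\ph_0=\ph_1$ off $Z_0$, we have now reached the zero set of $w_{\chi_2}$
formed with $\ph_1$. Finally we change $\chi_2$ to 0. The three applications
of \ref{stair} add only $O(\ep)=o(\om(\ep))$ to the lengths.
\qed\end{demo}

\subsection{Moves}\label{moves}
A {\it move} from an immersion $f$ to an immersion $f'$ is given by a
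coordinate domain $V\subset M$, regarded as an open set in $\R^m$, an
immersion
$$
\iota:V\x(-b,b)\to N\quad\text{ with }\quad
\tfrac12|\xi|\le\|T\iota.\xi\|\le2|\xi|,
$$
and smooth functions $\ph\le\ph':V\to(-b,b)$ which agree outside a compact
set. We require $f(x)=\iota(x,\ph(x))$ and $f'(x)=\iota(x,\ph'(x))$ on $V$,
and $f=f'$ off $V$. The {\it volume} of the move is $\int_V(\ph'-\ph)$.

Proposition \ref{graph} holds for moves. To see this, cut off $\ph$ and
$\ph'$ away from the support of their difference and compose the isotopy
with $\iota$. Lengths grow at most by a factor $C$. The second fundamental
form of the image is the normal part of $T\iota.S+\nabla T\iota$, so it is
bounded by $C/\ep+O(1)$. The resulting path is constant off a compact subset
of $V$, and it ends at $f'$ up to a diffeomorphism supported in $V$.

The next lemma plays the role of the decomposition into bumps in \cite{Sh}.

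\begin{lem*}
For any path $f$ and $\et>0$ there is a finite chain of moves from $f(0)$ to
a reparametrization of $f(1)$ with total volume at most $CW(f)+\et$. If $f$
consists of embeddings, each $\iota$ can be taken to be an embedding whose
image misses the image of $M\setminus V$.
\end{lem*}

\begin{demo}{Proof}
Fix $t_0$. Cover $M$ by finitely many coordinate domains $V_\al$ such that,
near $\bar V_\al$, the coordinates are almost isometric for $f(t_0)^*g$ and
the normal bundle of $f(t_0)$ has an orthonormal frame $e_{\al i}$. Let
$\chi_\al$ be a subordinate partition of unity. There are $b>0$ and a
$C^1$-neighborhood $\mathcal U$ of the zero section of the normal bundle
such that all maps
$$
\iota(x,y)=\exp\bigl(a(x)\pm y\,e_{\al i}(x)\bigr),\qquad a\in\mathcal U,
\quad x\in V_\al,\quad|y|<b,
$$
satisfy the required bounds. If $f(t_0)$ is an embedding we stay in a
tubular neighborhood, which gives the last assertion.

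For $t$ near $t_0$ we have $f(t)=\exp a(t)$ after reparametrization, with
normal fields $a(t)$ and $a(t_0)=0$. Moreover
$\|f_t^\bot\|\on{vol}(f^*g)\ge\frac12\|a_t\|\on{vol}(f(t_0)^*g)$. For
$t'<t''$ near $t_0$ let $c_{\al i}$ be the components of $a(t'')-a(t')$.
Then
$$
a(t'')-a(t')=\sum_{\al,i}(\ph^+_{\al i}-\ph^-_{\al i})e_{\al i},\qquad
\ph^\pm_{\al i}=\tfrac12\chi_\al\Bigl(\sqrt{c_{\al i}^2+\mu^2}
\pm c_{\al i}\Bigr)\ge0 .
$$
The $C^1$-norm of $\ph^\pm_{\al i}$ is $O(\|a(t'')-a(t')\|_{C^1}+\mu)$. So
for $t',t''$ in some neighborhood of $t_0$ and all small $\mu>0$, adding
these terms to $a(t')$ one at a time keeps us in $\mathcal U$ and gives a
chain of moves. Its volume is at most
$$
C\int_M\|a(t'')-a(t')\|\on{vol}(f(t_0)^*g)+O(\mu)\le
CW(f|_{[t',t'']})+O(\mu).
$$
Divide $[0,1]$ into finitely many such intervals and take $\mu$ small.
\qed\end{demo}

Running moves of volumes $v_j$ one after the other gives the coefficient
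$\sum\sqrt{v_j}$. We now replace this by $(\sum v_j)^{1/2}$.

\begin{thm}\label{upper}
For any path $f$, any $\et>0$ and all small $\ep$ there is a path between
the same shapes with $|S|\le C/\ep$ and
$L_0\le C(\sqrt{W(f)}+\et)\,\om(\ep)$.
\end{thm}

\begin{demo}{Proof}
By \ref{moves} take a chain $f_0,\dots,f_J$ of moves
$(V_j,\iota_j,\ph_j,\ph_j')$ whose volumes satisfy
$\sum v_j\le CW(f)+\et^2$. Replace $f$ by the path on $[0,J]$ which on
$[j-1,j]$ interpolates monotonically between $\ph_j$ and $\ph'_j$, and which
rests while $t$ is within $\frac14$ of an integer.

As in \cite{MM05},~3.2, we let the time depend on the point. If
$\theta:M\to[0,J]$ is continuous, and smooth where it is not an integer,
then $f_\theta(x)=f(\theta(x),x)$ is a smooth immersion: locally it is one
of the $f_j$ or a graph in one of the $\iota_j$. Let $\theta\le\theta'$ be
two such functions which have values in $[j-1,j]$ wherever they differ.
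Then $\iota_j$ defines a move
\begin{equation}
f_\theta\to f_{\theta'}\quad\text{ over }\quad
V_j\cap\{\theta<j\}\cap\{\theta'>j-1\}.
\tag{1}\end{equation}
Its support is compact in this set because $f$ rests near the integers. Its
volume is at most the integral of $\ph_j'-\ph_j$ over
$V_j\cap\{\theta\ne\theta'\}$. Fix a smooth measure on $M$, and call the
move \thetag{1} {\it small} if $\{\theta\ne\theta'\}$ has measure $<2\mu$.
By \ref{graph} we can choose $\mu>0$ such that each small move takes length
at most $\et\,\om(\ep)/J$ for all sufficiently small $\ep$.

We choose open sets $U_j\Subset D_j$ for $j=J,J-1,\dots,1$, with
$\bar D_j$ of measure $<\mu/J$, as follows. Put
$E_j=\bigcup_{k>j}\bar D_k$. Let $\psi_j:M\to[0,1]$ be smooth, 0 near $E_j$,
and 1 off a set of measure $<2\mu$. The {\it $j$-th main move} is
$f_{j-1}\to f_{j-1+\psi_j}$, regarded over $V_j\setminus E_j$. Its volume is
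at most $v_j$. Proposition \ref{graph}, with $\et/J$ in place of $\et$,
provides a finite set $P_j$ for it, and we take
$$
P_j\subset U_j\Subset D_j\Subset V_j\setminus E_j .
$$
The sets $\bar D_j$ are disjoint. Finally let $\theta\ge0$ be smooth, 0 off
$\bigcup D_j$, at most $j-1$ on $D_j$, and equal to $j-1$ on $U_j$. None of
these choices depends on $\ep$. The path has three stages.

{\it First stage.} We go from $f_0$ to $f_\theta$ by the $J$ small moves
$f_{\min(\theta,j-1)}\to f_{\min(\theta,j)}$. This takes length at most
$\et\,\om(\ep)$.

{\it Second stage.} On $U_j$ we have $f_\theta=f_{j-1}$, and the first part
of the $j$-th main move changes the immersion only on a compact subset of
$U_j$. So all $J$ first parts can be run simultaneously. We parametrize each
on $[0,1]$ with speed at most twice its length. Since the $U_j$ are
disjoint, the squares of the speeds add, and the length is at most
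$C(\sum v_j)^{1/2}\om(\ep)$.

{\it Third stage.} We finish the moves in the order $j=1,\dots,J$. Before
step $j$ the immersion equals $f_{\max(\theta,j-1)}$ off
$U_j\cup\dots\cup U_J$, and on these sets it is as the second stage left it.
Off $E_j$ we have $\theta\le j-1$. So over $V_j\setminus E_j$ we are exactly
at the end of the first part of the $j$-th main move, and we run its second
part. After reparametrization this gives $f_{\max(\theta,j-1)+\psi_j}$ off
$\bigcup_{k>j}U_k$. Then we apply the small move
$$
f_{\max(\theta,j-1)+\psi_j}\to f_{\max(\theta,j)} .
$$
By \thetag{1} its domain lies in $\{\theta<j\}$, so it misses all $U_k$ with
$k>j$. This is the situation required before step $j+1$. After step $J$ we
have reached $f_J$, and this stage has length at most $C\et\,\om(\ep)$.

Only finitely many moves were used, so for small $\ep$ the bound
$|S|\le C/\ep$ holds throughout.
\qed\end{demo}

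\subsection{Proof of theorems \ref{main} and \ref{curves}}\label{end}
Given a large $K$, take the power $\ep$ of $\frac12$ with
$C/K\le\ep<2C/K$, where $C$ is the constant in the curvature bound of
\ref{upper}. Letting $K\to\infty$, and then $\et\to0$ and $W(f)\to\W$, we
obtain the upper bounds for $\on{dist}_K$. The lower bounds for
$\on{dist}_{G^A}$ and the positivity of $\W$ are in \ref{brach} and
\ref{sep}. The remaining inequalities follow from \ref{defs}.\thetag{1}.

If $f$ is a path of embeddings, we run the moves of \ref{moves} one after
the other. All shapes are then embedded, and the length is $O(\om(\ep))$.
\qed

\subsection{Example: star-shaped hypersurfaces}\label{ex}
Let $F_0,F_1\subset\R^{m+1}$ be smooth radial graphs over $S^m$, bounding
domains $\Om_0,\Om_1$. By the winding number modulo 2, every path between
them covers the symmetric difference of the domains. Radial interpolation
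covers it exactly once. Hence
$$
\sqrt\W=\|1_{\Om_0}-1_{\Om_1}\|_{L^2}.
$$
For $m\ge2$ and small $A$, the distance $\on{dist}_{G^A}(F_0,F_1)$ is
therefore comparable to $A^{1/4}\|1_{\Om_0}-1_{\Om_1}\|_{L^2}$, with
constants depending only on $m$. For $m=1$ the same holds with the extra
factor $\log(1/A)$: apply \ref{plane}.\thetag{2} to the points of the
symmetric difference at distance $\ge r$ from both curves, with $r$ small.

\subsection*{Remark}
We have not proved that the quotients in \ref{main} and \ref{curves}
converge. For curves, outside situations like \ref{ex}, we have determined
the order of the distance but not how its coefficient depends on the shapes.

\end{document}
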